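# LARGE NON-PLANAR GRAPHS: POLYNOMIAL BOUNDS FOR MINORS AND TIGHT BOUNDS FOR SUBDIVISIONS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Ding, Oporowski, Thomas and Vertigan found the unavoidable minors and subdivisions of large almost 4-connected non-planar graphs. We prove that $k^{O(1)}$ vertices force one of their minors with parameter $k$, and that the number of vertices needed to force one of their subdivisions is $k^{\Theta(k^2)}$. We also prove a polynomial bound, for every fixed connectivity, in the theorem of Geelen and Joeris on graphs with a large highly connected set. We deduce that every 3-connected graph on $n$ vertices has a bond with at least $n^c$ edges, where $c>0$ is an absolute constant.

## 1. INTRODUCTION

All our graphs are finite and simple. A *separation* of $G$ is a pair $(A,B)$ of sets with union $V(G)$ such that no edge joins $A-B$ to $B-A$. Its *sides* are $A$ and $B$, and its *order* is $|A\cap B|$. A 3-connected graph is *almost 4-connected* if each of its separations of order three has a side with at most four vertices.

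We need five families of graphs besides $K_{4,k}$.

- $A_k$ consists of a cycle of length $2k$, the *rim*, and two *hubs*, one adjacent to the odd and one to the even vertices of the rim.
- $B_k$ is $A_k$ with its hubs joined by an edge.
- $O_k$ consists of two $k$-cycles, with corresponding vertices joined by *rungs*.
- $M_k$ consists of a $2k$-cycle, with opposite vertices joined by *rungs*.
- $K'_{4,k}$ consists of $k$ disjoint edges $v_iv_i'$ and four more vertices, two adjacent to every $v_i$ and two to every $v_i'$.

Oporowski, Oxley and Thomas [9] proved the following.

**(1.1)** *For each $k\ge4$ there exists $n_0$ such that every almost 4-connected graph on at least $n_0$ vertices contains a subdivision of $A_k$, $O_k$, $M_k$, $K_{4,k}$ or $K'_{4,k}$.*

Ding, Oporowski, Thomas and Vertigan [3] obtained its non-planar counterpart.

**(1.2)** *For each $k\ge4$ there exists $n_0$ such that every almost 4-connected non-planar graph on at least $n_0$ vertices contains a subdivision of $B_k$, $M_k$, $K_{4,k}$ or $K'_{4,k}$.*

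Neither paper estimates $n_0$. Our first theorem determines its logarithm up to a constant factor.

**(1.3)** *Let $f(k)$ be the least $n_0$ for which (1.2) holds. There is a constant $C$ such that $f(k)\le k^{Ck^2}$ for all $k\ge4$, while $f(k)>(k-2)^{\lfloor k/100\rfloor^2}$ for all $k\ge100$. The same bounds hold for (1.1).*

For minors the answer is very different.

**(1.4)** *There is a constant $C$ such that, for all $k\ge4$, every almost 4-connected non-planar graph on at least $k^C$ vertices has a minor isomorphic to $B_k$, $M_k$ or $K_{4,k}$.*

The three graphs listed in [3, (1.6)] are minors of $B_{2k}$, $M_{2k+1}$ and $K_{4,k}$, so that result also holds with a polynomial bound.

Qualitative extensions to higher connectivity were given by Kawarabayashi and Maharry [6] and by Geelen and Joeris [5]. Following [5], a *$(\theta;k)$-wheel* is built from a tree $T$ with $p\ge1$ vertices and a set of $\theta-2p\ge0$ hubs, as follows. Take disjoint copies $T_1,\dots,T_k$ of $T$. For $i<k$ join each vertex of $T_i$ to its copy in $T_{i+1}$, and add any perfect matching between $T_k$ and $T_1$. Finally, for each hub choose a vertex of $T$ and join the hub to all its copies. Thus a $(3;k)$-wheel is the ordinary wheel with $k$ spokes. A $(4;k)$-wheel is $O_k$, $M_k$, or a $k$-cycle with two vertices adjacent to all of it.

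Both of our upper bounds rest on the next theorem.

**(1.5)** *For each $\theta\ge2$ there is a constant $C$ with the following property. Let $k\ge3$ and $t\ge1$, and let $Z$ be a set of at least $(kt)^C$ vertices of a graph $G$. Suppose that every separation of $G$ of order less than $\theta$ has a side containing fewer than $t$ vertices of $Z$. Then $G$ has a minor isomorphic to $K_{\theta,k}$ or to a $(\theta;k)$-wheel.*

The $\theta$-connected sets of [5] satisfy the hypothesis with $t=\theta$, so (1.5) makes the main theorem of that paper polynomial for every fixed $\theta$. Taking $\theta=t=3$ and $Z=V(G)$ gives the following.

**(1.6)** *There is a constant $C$ such that, for all $k\ge3$, every 3-connected graph on at least $k^C$ vertices has a minor isomorphic to $K_{3,k}$ or to the wheel with $k$ spokes. In particular it has a bond with at least $k$ edges.*

The best previous bounds known to us are due to Ding, Dziobiak and Wu [2]. In a 3-connected graph on $n$ vertices they find a bond of size $\Omega(\sqrt{\log n})$, and, if the graph is planar or cubic, a wheel minor with $\Omega((\log n)^{1-\varepsilon})$ spokes. Polynomial bounds were known for the circumference of 3-connected graphs with no $K_{3,k}$ minor [1]. We do not determine the best exponents in (1.4)–(1.6), and those given by our proof are very large.

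Our strips are a variant of the necklaces of [5]. The plan of Section 3, which finds hubs first and then treats long and short jumps, is also taken from there, as is the idea of (5.1). Two things are new. First, we seek a structure of only constant length, but keep a constant fraction of the given highly connected sets in each of its parts, which permits recursion. Second, the structures found in different parts need not fit together. We overcome this by estimating the *product* of their lengths over all possible ways of fitting.

Section 2 collects some tools. Sections 3 and 4 carry out the recursion, and Section 5 deduces (1.5) and (1.4). The upper bound in (1.3) is proved in Section 6 and the lower bound in Section 7.

## 2. FANS, TREES AND NON-PLANAR EXTENSIONS

A set of vertices is *connected* if it induces a non-null connected graph. Let $x$ and $Y$ be disjoint sets of vertices. A *$j$-fan* from $x$ to $Y$ is a family of $j$ paths that are disjoint outside $x$, each having only its first vertex in $x$ and only its last vertex in $Y$. The last vertices are the *ends* of the fan. By Menger's theorem there is no $j$-fan exactly when fewer than $j$ vertices outside $x$ meet all paths from $x$ to $Y$. We often use the augmenting form of this theorem [10].

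**(2.1)** *If $x$ has a $(j+1)$-fan to $Y$, then the ends of any $j$-fan from $x$ to $Y$ are among the ends of some $(j+1)$-fan. The same holds for families of disjoint paths from an arbitrary set to $Y$ that meet $Y$ only in their last vertices.*

As in [3], a graph is *$t$-shallow* if each separation $(A,B)$ of order at most three has a side with fewer than $t$ vertices whose induced subgraph embeds in a disk with $A\cap B$ on the boundary. Almost 4-connected graphs are 5-shallow.

**(2.2)** *Let $k\ge4$, and let $H$ be 3-connected, non-planar and $4k$-shallow. If $H$ contains a subdivision of $A_{2k+1}$, then it contains one of $B_k$. If it contains a subdivision of $O_{4k}$, then it contains one of $M_k$.*

This follows from [3, (3.2) and (3.3)]. The other outcome of those lemmas is a separation of order at most three in which one side has no such disk embedding and the other contains all but at most one branch vertex of the subdivision. That is impossible in a $4k$-shallow graph.

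The next result is due to Norin and Thomas [8, (1.2)].

**(2.3)** *Let $J$ be an almost 4-connected triangle-free planar graph, and let $H$ be an almost 4-connected non-planar graph containing a subdivision of $J$. Then $H$ has a minor isomorphic to one of the following:*

(i) *$J+uv$, where no facial cycle of $J$ contains both $u$ and $v$;*

(ii) *$J+u_1v_1+u_2v_2$, where $u_1,u_2,v_1,v_2$ are distinct and lie on a facial cycle of $J$ in this order.*

Leaves $z_1,\dots,z_s$ of a tree form a *star* if some vertex is joined to them by paths that are otherwise disjoint. They form a *comb* if there is a path avoiding them, the *spine*, and disjoint paths, the *teeth*, that join $s$ vertices of the spine, in order, to $z_1,\dots,z_s$ and do not meet the spine again. Every sufficiently large set of leaves contains a star or a comb of size $s$. We also use the Erdős–Szekeres theorem [4]: a sequence of $s^2$ distinct numbers has a monotone subsequence of length $s$.

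**(2.4)** *For every $m$ there exists $M$ with the following property. If $\mu_1,\dots,\mu_M$ are probability measures on the vertices of a tree $T$, then there are indices $i_1<\dots<i_m$ and subtrees $T_1,\dots,T_m$ with $\mu_{i_a}(T_a)\ge1/(3M)$ for all $a$, such that either*

(i) *one vertex belongs to all the subtrees, and they are otherwise disjoint, or*

(ii) *the subtrees are disjoint, and a path from $T_1$ to $T_m$ meets them all, in order.*

*Proof.* Put $c=1/(3M)$ and root $T$. We cut off $M$ subtrees, using one index each time. In what remains of $T$, take a lowest vertex $v$ whose subtree has measure at least $c$ for some unused index. Take a minimal set of branches below $v$ whose union with $v$ has measure at least $c$ for some unused index $i$. Call this union $U_i$, call $v$ its *top*, delete $U_i-v$, and declare $i$ used. The deleted part has measure less than $2c$ for each unused index, so the process continues until all indices are used.

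Two of these subtrees can share only the top of the earlier one. If a vertex lies in $m$ of them, then (i) holds. Otherwise each meets fewer than $m$ later ones, so at least $M/m$ of them are disjoint.

If $M$ is large, then many of the tops of these disjoint subtrees either lie on one path from the root or are pairwise incomparable. In the latter case they are the leaves of the minimal tree containing them, and that tree meets each of the corresponding $U_i$ only in its top. Many of these leaves form a star or a comb, and we add to each $U_i$ its path to the centre or its tooth. A star gives (i). In the remaining cases a path meets many disjoint subtrees, and the Erdős–Szekeres theorem gives (ii). □

## 3. STRIPS

Fix $\theta\ge2$. Throughout this section $G$ is a graph and $S$ is a set of $\theta$ vertices. We are given $n$ disjoint connected sets, called *seeds*, each of which is disjoint from $S$ and has a $\theta$-fan to $S$. Constants may depend on $\theta$, but not on $G$, $S$ or the seeds.

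A *strip* of length $m$ consists of $r\ge0$ disjoint paths, the *lines*; disjoint non-empty sets $V_1,\dots,V_m$, the *beads*; and a set $N$ of vertices, the *pins*, disjoint from the lines and beads. We require that

- each line meets each bead in a subpath, meets the beads in order, and has its ends in no bead; and
- each component of each $G[V_i]$ meets every line and contains a neighbour of every pin.

Thus the beads are connected if $r\ge1$. The *boundary* consists of the pins and the ends of the lines. A *substrip* is obtained by keeping some consecutive beads and cutting each line back to one vertex before the first of them and one vertex after the last. For a bead $V$, let $\partial V$ be the boundary of the substrip whose only bead is $V$.

A seed contained in $V$ is *$j$-attached* if it has a $j$-fan to $\partial V$ in $G[V\cup\partial V]$. The strip is *$(j,q)$-full*, where $q>0$, if every bead contains at least $q$ such seeds. It is *wide* if $r+|N|\ge\theta$. It is *separated* if $r\ge1$ and the boundary of every substrip meets all paths from the beads of that substrip to $S$ or to another bead of the strip.

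Our aim is (3.5). We begin with a way to gain a line or a pin.

**(3.1)** *For every $m$ there exist $M$ and $c>0$ with the following property. Let a strip of length $M$ be disjoint from a connected set $B$. Suppose that each bead $V$ contains at least $q>0$ seeds that have a $(j+1)$-fan with $j$ ends in $\partial V$, one end in $B$, and all other vertices in $V$. Then there is a $(j+1,cq)$-full strip of length $m$ in which one of $r$, $|N|$ is larger by one and the other is unchanged.*

*Proof.* Choose one of these seeds in $V_i$ uniformly at random, and let $\mu_i$ be the distribution of the end of its fan in $B$. Apply (2.4), with $m+2$, to a spanning tree of $G[B]$. Keep the beads whose indices it provides. In each, select the seeds whose fan ends in the corresponding subtree; there are at least $q/(3M)$.

In outcome (i), make the common vertex a pin and add the rest of each subtree to its bead. In outcome (ii), make the path a line and add each subtree to its bead. Delete from the enlarged beads all components containing no selected seed, and discard the first and last beads.

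Each remaining component contains a component of the old bead, and it either has a neighbour of the new pin or contains the whole subtree. So we have a strip. The fan of a selected seed can be continued through the subtree to the new pin, or to the new line and along it. □

**(3.2)** *For every $m$ there exists $\varepsilon>0$ such that, if $n\ge1/\varepsilon$, there is a strip of length $m$ that is either $(0,\varepsilon n)$-full with $r=1$ and $|N|<\theta$, or $(\theta,\varepsilon n)$-full with $r=0$ and $|N|=\theta$.*

*Proof.* For any $M\le n$, grouping the seeds gives a $(0,n/(2M))$-full strip of length $M$ with no lines or pins. It therefore suffices to prove the following for $j<\theta$.

> (1) *For every $m$ there exist $M$ and $c>0$ such that a $(j,q)$-full strip of length $M$ with $r=0$ and $|N|=j$ yields a strip of length $m$ that is either $(0,cq)$-full with $r=1$ and $|N|\le j$, or $(j+1,cq)$-full with $r=0$ and $|N|=j+1$.*

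Let $h\ge m$ be the length required by (3.1), and let $m'=3h+\theta+1$. Let $M'$ be given by (2.4) for $m'$, and put $M=\theta M'$. Call the $j$-attached seeds *good*.

Every seed lies in one of the at most $\theta$ components of $G-N$ that meet $S$. Hence one component $K$ contains at least $q/\theta$ good seeds from each of $M'$ beads. Enlarge the components of these beads that lie in $K$ to a partition of $V(K)$ into connected *cells*, one for each such component. Contract the cells, and let $T$ be a spanning tree of the resulting graph.

Each of the $M'$ beads defines a measure on $T$: the distribution of the cell containing a random good seed of that bead in $K$. Apply (2.4), and put $q'=q/(3\theta M')$.

In outcome (ii), the subtrees correspond to disjoint connected sets, each containing at least $q'$ seeds. A path of $G$ runs through these sets in order, meeting each in a subpath. Discarding the first and last gives a strip with one line and no pins.

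In outcome (i), let $v$ be the common cell. Discard the subtree, if any, that belongs to the bead from which $v$ arose. For each other subtree $T_a$, let $U_a$ be the union of the cells in the components of $T-v$ that meet $T_a$. Discard the sets $U_a$ that meet $S$.

At least $3h$ sets remain. They are the beads of a $(j,q')$-full strip with pins $N$, and deleting any family of them leaves $K$ connected. By (2.1), with $Y=V(G)-U_a$, each $j$-attached seed in $U_a$ has a $(j+1)$-fan to $Y$ whose ends are $N$ and one more vertex of $K$. Choose $g(a)\ne a$ so that, for at least $q'/m'$ seeds, this vertex lies in $U_{g(a)}$ or in none of the sets.

A digraph of out-degree one is 3-colourable, so there is a set $I$ of $h$ indices with $g(a)\notin I$ for all $a\in I$. Now (1) follows from (3.1), applied to the beads $U_a$ with $a\in I$ and to the rest of $V(K)$ as $B$. □

A strip of length $M$ with $r\ge1$ can be *spread* as follows. Add each vertex of a line that lies in no bead to the preceding bead, or to $V_1$ if there is none. Then add the other vertices of the component of $G-N$ containing the lines, one at a time, each to a set in which it has a neighbour. This partitions that component into connected sets $W_i\supseteq V_i$.

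For an interval $I$ write $W(I)=\bigcup_{i\in I}W_i$. Any disjoint subintervals $I$ of $[2,M-1]$ give the beads $W(I)$ of a strip with the same lines and pins. A $j$-attached seed of $V_i$, where $i\in I$, remains $j$-attached in $W(I)$, because its fan can be continued along the lines.

**(3.3)** *For every $m$ there exist $M$ and $c>0$ with the following property. Suppose there is a $(0,q)$-full strip of length $M$ that has $r\ge1$ and is not wide. Then there is a strip of length $m$, with at least one line, that is either $(0,cq)$-full with $r+|N|$ larger by one, or separated and $(\theta,q)$-full with $r+|N|$ unchanged.*

*Proof.* Spread the strip, and let $h$ be the length required by (3.1). Call indices $i<l$ *adjacent* if an edge joins $W_i$ to $W_l$.

Suppose that for some $a$ there are $h$ indices $i$ with $1<i<a$ that are adjacent to indices greater than $a$. Cut the lines back to $W([1,a])$ and apply (3.1) with $j=0$ and $B=W([a+1,M])$. This gives the first outcome. We may therefore assume that this does not happen, in either direction along the strip. Then for each $a$ at most $h^2$ adjacent pairs satisfy $i<a<l$.

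Let $e_s$ be the number of adjacent pairs with $l-i>2^s$. Summing over adjacent pairs gives
$$\sum_{s\ge0}2^se_s\le2\sum(l-i-1)\le2h^2M.$$
Put $\ell=(m+1)(2\theta+2)$ and $m'=(m+1)(\ell+1)+1$. Some $s<16m'h^2$ satisfies $2^se_s\le M/(8m')$.

There are $\lfloor M/(m'2^s)\rfloor$ disjoint intervals of $m'2^s$ indices. If $M$ is large, one of them avoids $1$, $M$, all $i$ for which $W_i$ meets $S$, and all members of the pairs counted by $e_s$. Cut it into $m'$ intervals $I$ of length $2^s$, and call the sets $W(I)$ the *blocks* $U_1,\dots,U_{m'}$. Edges between blocks join consecutive blocks only. For $1<b<m'$, all neighbours of $U_b$ lie in $U_{b-1}\cup U_{b+1}\cup N$.

Consider a run of consecutive blocks, and a subgraph $H$ of the graph they induce that contains $G[U_b]$ for each block of the run. A *crossing* is a path of $H$ from the first block of the run to the last. A *cut* is a set of vertices meeting all crossings.

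> (1) *Suppose that $H$ has $\rho\ge1$ disjoint crossings and cuts $X_0,\dots,X_m$ of size $\rho$. Suppose that for $a=1,\dots,m$ some block comes after all blocks meeting $X_{a-1}$ and before all blocks meeting $X_a$. Let $V_a'$ be the vertex set of the component of $H-X_{a-1}-X_a$ containing that block. Then the sets $V_a'$ are the beads of a $(0,q)$-full strip with pins $N$, whose lines are the parts of the crossings from $X_0$ to $X_m$.*

Indeed, each crossing meets every block and meets each cut exactly once. In $H-X_a$, the blocks before $X_a$ lie in one component, and those after it lie in a different one. Hence $V_a'$ lies after $X_0,\dots,X_{a-1}$ and before $X_a,\dots,X_m$, and so these sets are disjoint. Each crossing meets the cuts in order, and meets $V_a'$ exactly in its part between $X_{a-1}$ and $X_a$. This proves (1).

Suppose that the graph induced by some run of $\ell$ blocks has $r+1$ disjoint crossings. Choose $H$ for this run minimal with that property. If $e$ is an edge of $H$ between $U_b$ and $U_{b+1}$, then $H-e$ has a cut of size at most $r$. Adding an end of $e$ gives a cut $X$ of $H$ of size $r+1\le\theta$.

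The blocks meeting $X$ are consecutive. Otherwise some block disjoint from $X$ has vertices of $X$ on both sides, and those on one side already form a cut, which is too small. Thus $X$ lies within $\theta$ blocks of $U_b$. Taking values of $b$ spaced $2\theta+2$ apart, we obtain the first outcome from (1).

Otherwise every run of $\ell$ blocks has a cut of size $r$. Choose $m+1$ such runs, avoiding $U_1$ and $U_{m'}$ and separated by single blocks. Apply (1) to the graph $H$ induced by all the blocks, using the lines as crossings.

For $a\le b$, the component of $H-X_{a-1}-X_b$ containing $V_a',\dots,V_b'$ avoids $U_1$, $U_{m'}$ and the other beads. It is therefore a component of $G-(X_{a-1}\cup X_b\cup N)$, and it is disjoint from $S$. So the new strip is separated. Taking $a=b$ and truncating the fans to $S$ shows that every seed contained in a bead is $\theta$-attached. □

**(3.4)** *For every $m$ there exist $M$ and $c>0$ with the following property. If $j<\theta$, then a wide $(j,q)$-full strip of length $M$ with $r\ge1$ yields a wide $(j+1,cq)$-full strip of length $m$ with at least one line, in which $r+|N|$ has grown by at most one.*

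*Proof.* Spread the strip, and let $h$ be the length required by (3.1). If $M$ is large, we can choose $(m+2)(2h+3)$ disjoint intervals $I\subseteq[2,M-1]$, called *windows*, each with $2\theta+1$ indices and with $W(I)\cap S=\emptyset$.

Fix a window $I$ with middle index $i$, and a $j$-attached seed $x\subseteq V_i$. Continue its fan along the lines to $\partial W(I)$, and apply (2.1) with $Y=V(G)-W(I)$. We get a $(j+1)$-fan $F'$ to $Y$ with the same $j$ ends and one more end $y$.

Either $y$ is a pin, or $y\in W_l$ for some $l\notin I$. Select at least $q/M$ seeds for which the same alternative holds, with the same $l$. Let $\hat I$ be the smallest interval containing $I$ and $l$, with $\hat I=I$ in the case of a pin. Either $2h+3$ of the intervals $\hat I$ share an index $a$, or $m+2$ of them are disjoint.

In the first case we may assume by symmetry that $h$ of their windows lie in $[2,a-2]$. For these windows $l\ge a$. Cut the lines back to $W([1,a-1])$, and apply (3.1) to the beads $W(I)$ with $B=W([a,M])$.

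In the second case $m$ of the disjoint intervals avoid $1$ and $M$, and we take the sets $V=W(\hat I)$ as beads. We claim that each selected seed $x$ is $(j+1)$-attached in $V$. Suppose not. Then a set $X$ of at most $j$ vertices outside $x$ separates $x$ from $\partial V$ in $G[V\cup\partial V]$. Let $D$ be the component of $G[V]-X$ containing $x$.

> (1) *Every set $W_b\subseteq V$ that meets $D$ also meets $X$.*

Otherwise $W_b$ lies in $D$. But the lines and the edges to the pins give $r+|N|\ge\theta$ paths from $W_b$ to $\partial V$ that are disjoint outside $W_b$, and one of them avoids $X$. This proves (1).

Continue the original $j$-fan of $x$ along the lines to $\partial V$. Then $X$ consists of one vertex from each of its paths. If such a vertex lies in $W_b$ with $b\ne i$, then its path meets $D$ in every set from $W_i$ up to the one preceding $W_b$. By (1), $|b-i|<j$. Hence $X\subseteq W(I)\cup N$.

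Some path of $F'$ avoids $X$. Its end cannot lie in $\partial V$, so it lies in $D$ and in some $W_b$ with $b\in\hat I-I$. This contradicts (1). □

**(3.5)** *For every $m$ there exists $\varepsilon>0$ such that, if $n\ge1/\varepsilon$, there is a $(\theta,\varepsilon n)$-full strip of length $m$ that has $r+|N|\le2\theta$ and is wide or separated.*

*Proof.* Apply (3.2). If $r=0$ we are done. Otherwise apply (3.3), at most $\theta$ times, until the strip is separated or $r+|N|=\theta$. In the latter case apply (3.4) $\theta$ times. The lengths needed are chosen in reverse order. □

A strip is *rooted at* a set $R$ if there are $\theta$ disjoint paths from $R$ to its boundary, each having only its last vertex in the strip. Continuing the paths along the lines shows that every substrip is then rooted at $R$.

**(3.6)** *For every $m$ there exists $M$ with the following property. Let each bead of a strip of length $M$ contain a seed with a $\theta$-fan to $R$. If the strip is wide, or if its boundary meets every path from a bead to $R$, then some substrip of length $m$ is rooted at $R$.*

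*Proof.* In the second case, take a $\theta$-fan from one of the seeds to $R$. The parts of its paths from their last boundary vertices onwards show that the strip is rooted at $R$.

Now let the strip be wide. Suppose that $j<\theta$ paths $P_1,\dots,P_j$ as in the definition exist. It suffices to find $j+1$ such paths for a substrip of length at least $M/2-\theta-2$.

Let $\Sigma'$ be the substrip obtained by discarding $\theta$ beads at each end, and let $Y$ be its vertex set. Any set of fewer than $\theta$ vertices misses some seed in $Y$ and some path of its fan. So there are $\theta$ disjoint paths from $R$ to $Y$. Continue the paths $P_i$ along the lines to $Y$. By (2.1) there are disjoint paths $Q_1,\dots,Q_{j+1}$ from $R$ to $Y$, meeting $Y$ only in their last vertices, with the same $j$ ends and one more end $y$.

We may assume that $y$ is not on the boundary of $\Sigma'$. By symmetry we may assume that $y$ lies in or before the bead $V_l$, where $l=\lfloor M/2\rfloor+1$. Let $\Sigma''$ be the substrip formed by the beads of $\Sigma'$ after $V_{l+1}$. Delete its non-boundary vertices from $G$, and suppose that in the remaining graph a set $X$ of at most $j$ vertices separates $R$ from the boundary of $\Sigma''$.

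Let $D$ be a component of one of $V_1,\dots,V_l$, disjoint from $X$. It has $r+|N|\ge\theta$ paths to the boundary of $\Sigma''$ that are disjoint outside $D$. Therefore no path from $R$ that avoids $X$ reaches $D$.

Continue the paths $P_i$ to the boundary of $\Sigma''$. Then $X$ consists of one vertex from each. If $P_i$ enters at the first end of a line, it runs through $\theta$ discarded beads. One of these is disjoint from $X$, so the vertex of $X$ on $P_i$ comes before that bead. Consequently $X\cap Y$ contains only pins and last ends of lines of $\Sigma'$.

Some $Q_i$ avoids $X$. It cannot end at a pin or at the last end of a line, since these lie on the boundary of $\Sigma''$. So it ends at $y$ or at the first end of a line. It can then be continued, avoiding $X$, into a bead of $\Sigma'$ no later than $V_l$. That bead is disjoint from $X$, a contradiction. Menger's theorem now gives the $j+1$ paths. □

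## 4. FLOWERS

A *rooted graph* is a graph with $\theta$ distinguished vertices, its *roots*. A *seed* of a rooted graph is a connected set of non-roots with a $\theta$-fan to the roots. A *rooted minor* is obtained by deleting edges and non-roots and contracting edges, without ever merging two roots.

A *pattern* is an ordered partition $(S^0,S^-,S^+)$ of the roots with $|S^-|=|S^+|$, where parts may be empty. A *petal* is a rooted graph with a pattern that has a seed and has $|S^-|$ disjoint paths from $S^-$ to $S^+$ avoiding $S^0$.

Take two disjoint petals with the same value of $|S^0|$. Identify their sets $S^0$, and identify $S^+$ of the first with $S^-$ of the second, using any bijections. The result is a *sum* of the petals. Its pattern consists of the common $S^0$, the set $S^-$ of the first petal and the set $S^+$ of the second. A *flower* of length $\ell$ is an iterated sum of $\ell$ petals.

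The next lemma uses the setting of Section 3.

**(4.1)** *There exist $M$ and $c>0$ with the following property. Let $\Sigma$ be a $(\theta,q)$-full strip of length $M$ with $r+|N|\le2\theta$. Then contracting some edges of its lines gives a graph $G'$ with a subgraph $\Gamma$, whose vertices come from $\Sigma$, such that*

(i) *$\Gamma$ is a sum of two petals, each with at least $cq$ disjoint seeds; and*

(ii) *whenever $\Sigma$ is rooted at $R$, there are $\theta$ disjoint paths in $G'$ from $R$ to the roots of $\Gamma$, each having only its last vertex in $\Gamma$.*

*Proof.* For a bead $V$ and a line $L$, let $L^V$ be the subpath of $L$ in $V$ together with its two neighbours on $L$. A *type* is a pair $(\mathcal R,\mathcal A)$, where $\mathcal R$ is a set of lines and $\mathcal A$ is a set of other lines and pins. Its *size* is $2|\mathcal R|+|\mathcal A|$. Put
$$Y=\partial V\cup\bigcup_{L\notin\mathcal R}V(L^V).$$
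A connected set $x\subseteq V-Y$ *has* this type if it has a fan to $Y$ in $G[V\cup\partial V]$ whose ends are both ends of $L^V$ for each $L\in\mathcal R$, and one vertex from each member of $\mathcal A$.

> (1) *Every $\theta$-attached seed $x\subseteq V$ contains a connected set that has a type of size $\theta$.*

Suppose first that $x$ meets more than $\lfloor\theta/2\rfloor$ lines. A maximal connected subset of $x$ meeting at most $\lfloor\theta/2\rfloor$ lines meets exactly that many, and has a neighbour on a further line. Put the former lines in $\mathcal R$, and put the further line in $\mathcal A$ if $\theta$ is odd.

Otherwise let $\mathcal R$ consist of the lines meeting $x$, and let $\mathcal A=\emptyset$. Then $x$ has this type. While the size is less than $\theta$, use (2.1) to add an end $y\in Y$ to the fan. If $y$ is a pin, or lies on a line not in $\mathcal A$, add that pin or line to $\mathcal A$. Otherwise the fan now has two ends on one line $L\in\mathcal A$. Continue the two paths in opposite directions to the ends of $L^V$, and move $L$ to $\mathcal R$. In either case the size grows by one. This proves (1).

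There are at most $3^{2\theta}$ types; put $c=3^{-2\theta}$. For large $M$ there are beads $V_a,V_b$, with $\theta+1<a<b-1$ and $b<M-\theta$, each containing at least $cq$ disjoint connected sets of one type $(\mathcal R,\mathcal A)$ of size $\theta$.

For each line in $\mathcal A$, contract the part from its vertex just before $V_a$ to its vertex just after $V_b$. For each line in $\mathcal R$, contract the part strictly between $V_a$ and $V_b$. This gives $G'$.

From $G[V_a\cup\partial V_a]$ and $G[V_b\cup\partial V_b]$ delete the lines and pins not in $\mathcal R\cup\mathcal A$. Their images in $G'$ are petals, with $S^0$ coming from $\mathcal A$, and with $S^-$ and $S^+$ coming from the ends of the subpaths of lines in $\mathcal R$. Omit edges joining two roots of a petal, and let $\Gamma$ be the union of the two. Then (i) holds.

For (ii), take $\theta$ paths witnessing that $\Sigma$ is rooted at $R$, and replace $R$ by the set of their first vertices. Let $\alpha$, $\beta$ and $\gamma$ of them end at first ends of lines, last ends of lines and pins, respectively. Delete the non-roots of $\Gamma$ from $G'$. Suppose that in the remaining graph a set $X$ with $|X|<\theta$ separates $R$ from the roots of $\Gamma$.

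Let $V'$ be a component of one of the first $\theta$ beads, and $V''$ a component of one of the last $\theta$ beads, both disjoint from $X$. Call a set *reached* if a path avoiding $X$ joins it to $R$.

- If neither $V'$ nor $V''$ is reached, continue the $\theta$ paths from $R$ to $V'\cup V''$, along lines or along edges from pins. They are disjoint outside $V'\cup V''$, and each meets $X$.
- If both are reached, the lines and the edges from pins give $\theta$ paths from $V'\cup V''$ to the roots of $\Gamma$. They are disjoint outside $V'\cup V''$, and each meets $X$.
- If only $V'$ is reached, then $X$ contains every pin. It contains a vertex of each line, between $V'$ and the first root of $\Gamma$ on that line, or between $V'$ and $V''$ if the line carries no root. It also meets each of the $\beta$ paths, continued to $V''$. These vertices are distinct, so $|X|\ge|N|+r+\beta\ge\gamma+\alpha+\beta$. The case in which only $V''$ is reached is symmetric.

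In every case $|X|\ge\theta$, a contradiction. □

**(4.2)** *For each $\theta\ge2$ there is a constant $C$ such that, for all $\ell\ge2$, every rooted graph with at least $\ell^C$ disjoint seeds has a flower of length at least $\ell$ as a rooted minor.*

*Proof.* Apply (3.5), then (3.6) with $R=S$, and then (4.1). We obtain constants $n_0$ and $\varepsilon\in(0,1/2)$ such that the following holds.

> (1) *Every rooted graph with $n\ge n_0$ disjoint seeds has a rooted minor that is a sum of two petals, each with at least $\varepsilon n$ disjoint seeds.*

For a rooted graph $\Gamma$ and a pattern $\tau$ of its roots, let $\lambda(\Gamma,\tau)$ be the greatest length of a flower with pattern $\tau$ that is a rooted minor of $\Gamma$. If there is none, put $\lambda(\Gamma,\tau)=1$. Define
$$\Phi(\Gamma)=\prod_\tau\lambda(\Gamma,\tau).$$
Taking a rooted minor cannot increase $\Phi$.

> (2) *If $\Gamma$ is a sum of petals $\Gamma_1$ and $\Gamma_2$, then $\Phi(\Gamma)\ge\Phi(\Gamma_1)+\Phi(\Gamma_2)$.*

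Let $\sigma,\sigma_1,\sigma_2$ be the three patterns. Contracting the disjoint paths through the other petal exhibits $\Gamma_i$ as a rooted minor of $\Gamma$. This gives a bijection $\pi_i$ from the patterns of $\Gamma$ to those of $\Gamma_i$, such that $\pi_i\sigma=\sigma_i$ and
$$\lambda(\Gamma,\tau)\ge\lambda(\Gamma_i,\pi_i\tau)\quad\text{for all }\tau.$$
Since $\Gamma_i$ is a petal, $\lambda(\Gamma_i,\sigma_i)$ is the length of an actual flower. The two flowers can be joined, so
$$\lambda(\Gamma,\sigma)\ge\lambda(\Gamma_1,\sigma_1)+\lambda(\Gamma_2,\sigma_2).$$
Multiply this inequality by $\prod_{\tau\ne\sigma}\lambda(\Gamma,\tau)$. For each $i$, that product is at least $\prod_{\tau\ne\sigma_i}\lambda(\Gamma_i,\tau)$. This proves (2).

Define $\delta>0$ by $\varepsilon^\delta=1/2$. By (1), (2) and induction, a rooted graph with at least $n$ disjoint seeds has $\Phi\ge(n/n_0)^\delta$. There are at most $3^\theta$ patterns, so one factor of $\Phi$ is at least $(n/n_0)^{\delta/3^\theta}$. □

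## 5. MINORS OF POLYNOMIAL SIZE

**(5.1)** *Let $G,Z,\theta,k,t$ be as in (1.5), except that we assume only $|Z|\ge k(6\nu t)^\theta$, where $\nu$ is a positive integer. Then $G$ has a $K_{\theta,k}$ minor, or has $\nu$ disjoint connected sets each containing at least $t$ vertices of $Z$.*

*Proof.* Assume that the second outcome fails. For $j=0,\dots,\theta$ we find a set $N$ of $j$ vertices and $m\ge k(6\nu t)^{\theta-j}$ disjoint connected sets in $G-N$. Each of these sets will contain a vertex of $Z$ and a neighbour of every vertex of $N$. For $j=0$ take singletons. The case $j=\theta$ gives the minor.

Given such sets for $j<\theta$, mark one vertex of $Z$ in each. Some component of $G-N$ contains at least $m/3$ marked vertices. Otherwise the components could be divided into two groups, each with at least $m/3\ge t$ marked vertices.

Take a rooted spanning tree $T$ of this component that includes a spanning tree of each of our sets lying there. Repeatedly remove the subtree of a lowest vertex that has at least $t$ marked vertices in its subtree. This happens fewer than $\nu$ times, so one removed subtree has at least $(m/3-t)/\nu$ marked vertices.

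Let $v$ be its top. Each of its branches at $v$ has fewer than $t$ marked vertices, so at least $m/(3\nu t)-2$ components of $T-v$ contain a marked vertex. All but at most one of them contain one of our sets entirely. These components number at least $m/(6\nu t)$, and they serve for $N\cup\{v\}$. □

*Proof of (1.5).* Let $\nu=(kt)^{C_1}$, where $C_1$ is a large integer depending on $\theta$. By (5.1) we may assume that there are $\nu$ disjoint connected sets, each with at least $t$ vertices of $Z$. By the hypothesis and Menger's theorem, each has a $\theta$-fan to every disjoint set containing $t$ vertices of $Z$.

Fix $t$ vertices of $Z$ in one of the sets. At least $(\nu-1)/t^\theta$ of the other sets have $\theta$-fans to the same $\theta$-subset $S$ of these vertices. Take those sets as seeds, and apply (3.5) with a sufficiently large constant length.

Choose seeds $y_1,\dots,y_\theta$ in the first $\theta$ beads, and pass to the substrip formed by the beads after $V_{\theta+1}$. By $\theta$ applications of (3.6), it has a substrip that is rooted at every $y_i$ and is long enough for (4.1). Let $G'$ and $\Gamma$ be given by (4.1).

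Each petal of $\Gamma$ is a rooted minor of $\Gamma$. So by (4.2), if $C_1$ is large, $\Gamma$ has a flower of length at least $2k\theta^{2\theta}$ as a rooted minor. Let its pattern be $(S^0,S^-,S^+)$, and put $p=|S^-|$. If $p=0$, the seeds of its petals and their fans give a $K_{\theta,k}$ minor. Assume that $p\ge1$.

Let $H$ be the union of the graphs $G[y_i]$ and of the paths from the sets $y_i$ given by (4.1)(ii), with $S^0$ deleted. It meets $\Gamma$ only in $S^-\cup S^+$. Any set of fewer than $p$ vertices misses some $y_i$, one of its paths to $S^-$, and one of its paths to $S^+$. Hence $H$ contains $p$ disjoint paths from $S^+$ to $S^-$.

The paths in the petals combine into $p$ disjoint paths $Q_1,\dots,Q_p$ through the flower. In each petal, the seed and its fan, with $S^0$ deleted, form a connected graph that meets every $Q_i$ and has a neighbour of every vertex of $S^0$.

Every other petal can therefore be contracted onto its $p$ segments of $Q_1,\dots,Q_p$. After deleting edges, this gives a tree on $\{1,\dots,p\}$ in which each vertex of $S^0$ has a specified neighbour. There are at most $\theta^{2\theta}$ possible results, so $k$ of these petals give the same one. Together with $Q_1,\dots,Q_p$ and the paths in $H$, they form a $(\theta;k)$-wheel minor. □

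The proof of (1.4) has to deal with hubs that are trees rather than vertices. A *tree-wheel* of size $m$ consists of a cycle $a_1b_1\dots a_mb_m$, the *rim*, and two disjoint trees $T_a,T_b$. Their sets of leaves are $\{a_1,\dots,a_m\}$ and $\{b_1,\dots,b_m\}$, respectively. Their other vertices, the *inner* vertices, lie off the rim and have degree at least three.

**(5.2)** *Let $m\ge4$. A graph with an $A_{m^4}$ minor contains a subdivision of a planar tree-wheel of size $m$. Every tree-wheel of size $m$ is triangle-free and almost 4-connected.*

*Proof.* Take a cycle through the branch sets of the rim of $A_{m^4}$. Join it to the branch sets of the hubs by one path through each rim branch set. Taking minimal trees gives a subdivided tree-wheel of size $m^4$.

Apply the Erdős–Szekeres theorem twice to find $m$ indices on which the depth-first orders of the leaves of both trees are monotone. After pruning to these leaves, one tree can be drawn inside the rim and the other outside.

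Tree-wheels clearly have no triangles. Let $X$ be a set of at most three vertices. We show that deleting $X$ leaves a connected graph, unless $|X|=3$ and exactly one vertex is cut off.

A connected set of $s$ inner vertices has at least $s+2$ neighbours, and no two inner vertices have three common neighbours. This settles the case in which the rim vertices outside $X$ all lie in one component. In particular, it settles the case in which $X$ has at most one rim vertex.

If $X$ has three rim vertices, the rest of the graph is connected. If it has two, we may assume that it contains no inner vertex of $T_b$. The component containing the inner vertices of $T_b$ then contains all remaining rim vertices, except possibly one $a_i$ whose two rim neighbours are in $X$. In that exceptional case, every component formed by the remaining inner vertices of $T_a$ is adjacent to at least two leaves. So only $a_i$ can be cut off, and only if $|X|=3$. □

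*Proof of (1.4).* Put $q=2k+1$ and $m=64q^4$. Apply (1.5) with $\theta=4$, $t=5$ and $Z=V(G)$. We obtain a minor isomorphic to $K_{4,k}$, $M_k$, $O_{4k}$ or $A_{m^4}$. The first two are as required. Since $O_{4k}$ is cubic, the third occurs as a subdivision, and (2.2) applies.

In the last case, (5.2) and (2.3) give a minor $J^+$ of $G$, obtained from a planar tree-wheel $J$ of size $m$ by adding one or two edges as in (2.3). Let $U$ be the set of their at most four ends.

> (1) *Let $s\ge2$. Among any $4s^2$ leaves of $T_a$ there are $s$ that either are all adjacent to one connected set of inner vertices disjoint from $U$, or form a star. The same holds for $T_b$.*

To see this, delete from $T_a$ its inner vertices in $U$. If one component contains $s$ of the leaves, the first alternative holds. Otherwise at least $4s$ components contain such leaves, and one vertex of $U$ is adjacent to $s$ of these components. This proves (1).

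Apply (1) to $T_a$ with $s=4q^2$, and then to $T_b$ with $s=q$, using the surviving indices. Contract the connected sets that arise. This turns $J$ into a planar tree-wheel $J_1$ containing a subdivision of $A_q$, and turns $J^+$ into a graph $J_1^+$.

No contracted edge is incident with $U$, so the added edges still satisfy (i) or (ii) of (2.3) in $J_1$. As $J_1$ is 3-connected, its embedding is unique and its facial cycles are induced and meet in at most an edge. Hence $J_1^+$ is non-planar. It is almost 4-connected by (5.2), so by (2.2) it contains a subdivision of $B_k$. □

## 6. SUBDIVISIONS

To pass from minors to subdivisions we need to simplify several trees at once. Related peeling arguments are used for agreement subtrees; see [7].

**(6.1)** *There is a constant $C$ with the following property. Let $s\ge3$, and let $T_1,\dots,T_4$ be trees whose leaves are labelled by the same set of at least $s^{Cs^2}$ labels. Then some sequence of $s$ labels is*

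(i) *a star in all four trees, or*

(ii) *a comb in two of them, or*

(iii) *a comb in one of them and a star in the other three.*

*Proof.* Assume that (i) and (ii) fail. Root each tree at a non-leaf. For a set $L$ of labels, let $t_i(L)$ be their lowest common ancestor in $T_i$.

> (1) *If $|L|\ge2$, then for some $i$ at least $|L|/(4s)$ members of $L$ lie in the subtree of a single child of $t_i(L)$.*

Take a maximal subset of $L$ whose members lie in subtrees of distinct children of $t_i(L)$ for every $i$. It has fewer than $s$ members, because (i) fails. By maximality, fewer than $4s$ child subtrees cover $L$. This proves (1).

> (2) *There is a constant $c>0$ such that, if $|L|\ge100$, there exist $z\in L$ and $L'\subseteq L-\{z\}$ with $|L'|\ge c|L|/s^6$ for which, in each $T_i$, the lowest common ancestor of $z$ and $y$ is the same vertex for all $y\in L'$.*

Call a vertex of $T_i$ *heavy* if its subtree contains more than $|L|/100$ members of $L$. The heavy vertices are covered by fewer than 100 paths of heavy vertices from the root. For $y\in L$, let $h_i(y)$ be its lowest heavy ancestor, and let $b_i(y)$ be the child of $h_i(y)$ towards $y$.

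Let $U_i$ consist of $\lceil|L|/10\rceil$ members $y$ for which $h_i(y)$ has least depth. At least half of $L$ lies outside $U_1\cup\dots\cup U_4$. Among these members choose a set $L_1$, of size at least $|L|/(2\cdot100^4)$, on which each $h_i$ takes all its values on a single path $P_i$ of heavy vertices from the root.

For $i\ne i'$, there are no $s^2$ members of $L_1$ on which both $h_i$ and $h_{i'}$ are injective, for the Erdős–Szekeres theorem would give (ii). Take a maximal such subset for each pair $i,i'$. Its values give sets $X_i$ of at most $3s^2$ vertices such that, for each $y\in L_1$, the relation $h_i(y)\in X_i$ fails for at most one $i$. After renumbering, $h_1,h_2,h_3$ are therefore constant on a set $L_2\subseteq L_1$ of size at least $|L_1|/(4(3s^2)^3)$.

For each $y\in L_2$, at most $4|L|/100\le|U_4|/2$ labels $z\in L$ satisfy $b_i(z)=b_i(y)$ for some $i$. So there is $z\in U_4$ for which at least half of the labels $y\in L_2$ satisfy $b_i(z)\ne b_i(y)$ for all $i$. Let these labels form $L'$.

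For $y\in L'$, the lowest common ancestor of $z$ and $y$ in $T_i$ is that of $h_i(z)$ and $h_i(y)$. For $i\le3$ it is independent of $y$. For $i=4$ it is the lowest ancestor of $h_4(z)$ on $P_4$, since $h_4(y)$ lies on $P_4$ and is at least as deep as $h_4(z)$. This proves (2).

Starting from all the labels, apply (2), apply (1) to the resulting set $L'$, and repeat with the subset obtained. Each round loses a factor $O(s^7)$, so for large $C$ we can perform $6s^2$ rounds. Let $z_a$ be the label chosen in round $a$, and let $p_i(a)$ be the common ancestor in $T_i$ given by (2).

Then $p_i(a+1)$ is equal to or below $p_i(a)$, and by (1) it is strictly below for at least one $i$. Moreover, $z_a$ lies in the subtree of a child of $p_i(a)$ that contains no later label $z_b$. Thus a subsequence is a star in $T_i$ if $p_i$ is constant on it, and a comb if $p_i$ is strictly descending on it.

Divide the rounds into $6s$ intervals of length $s$. If on each interval two of the $p_i$ are non-constant, then the same pair occurs for $s$ intervals, and their first labels give (ii). So on some interval three of the $p_i$ are constant. The fourth descends at every step, and (iii) holds. □

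**(6.2)** *There is a constant $C$ with the following property. Let $k\ge4$, and let $G$ have at least $k^{Ck^2}$ vertices. If every separation of $G$ of order at most three has a side with at most $k$ vertices, then $G$ contains a subdivision of $A_k$, $O_k$, $M_k$, $K_{4,k}$ or $K'_{4,k}$.*

*Proof.* Let $s=2k+2$, and let $m=k^{O(k^2)}$ be four times the number of labels required by (6.1). By (1.5), with $\theta=4$ and $t=k+1$, the graph $G$ has a minor isomorphic to $O_k$, $M_k$, $A_{m^4}$ or $K_{4,m}$. The first two are cubic, and so occur as subdivisions.

Suppose that $G$ has an $A_{m^4}$ minor. By (5.2) it contains a subdivided planar tree-wheel of size $m$. Label both $a_i$ and $b_i$ by $i$, and apply (6.1) to $T_a,T_a,T_b,T_b$. Outcome (i) gives a subdivision of $A_k$.

Otherwise one tree, say $T_a$, contains a comb with $2k+2$ teeth. Its spine and its first and last teeth contain a path $P$ joining two rim vertices. At least $k$ of the other teeth lie on the same side of $P$, and by planarity they reach one arc of the rim in order. One cycle is formed by $P$ and the other arc. A second is formed by the interior of the first arc and a path in $T_b$ joining its ends. These cycles and the $k$ teeth form a subdivision of $O_k$.

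Finally, suppose that $G$ has a $K_{4,m}$ minor, with branch sets $Y_1,\dots,Y_4$ and $Z_1,\dots,Z_m$. Choose one edge between each $Y_i$ and each $Z_z$. The four edges at $Z_z$ extend, within $Z_z$, to a minimal tree. This tree has either one vertex of degree four, or two vertices of degree three that split the four edges into pairs. Keep $m/4$ indices $z$ for which the shape and the pairing are the same.

Let $T_i$ be a minimal tree consisting of the chosen edges at $Y_i$ for these indices, as pendant edges, and a subtree of $G[Y_i]$. Label its leaves by the indices, and let $z_1,\dots,z_s$ be given by (6.1).

- Outcome (i) gives a subdivision of $K_{4,k}$ or $K'_{4,k}$.
- In outcome (ii), say with combs in $T_1$ and $T_2$, close the first spine into a cycle through $Z_{z_1}$, $Y_3$ and $Z_{z_s}$. Close the second through $Z_{z_2}$, $Y_4$ and $Z_{z_{s-1}}$. The labels $z_3,\dots,z_{s-2}$ supply the rungs of a subdivision of $O_k$.
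- In outcome (iii), say with a comb in $T_1$, close its spine through $Z_{z_1}$, $Y_4$ and $Z_{z_s}$. Use $z_2,\dots,z_{s-1}$ to join this cycle alternately to the centres of the stars in $T_2$ and $T_3$. This gives a subdivision of $A_k$. □

Applying (6.2) with $4k$ in place of $k$, and then (2.2), gives a quantitative form of [3, (3.4)].

**(6.3)** *There is a constant $C$ such that, for all $k\ge4$, every 3-connected $4k$-shallow non-planar graph on at least $k^{Ck^2}$ vertices contains a subdivision of $B_k$, $M_k$, $K_{4,k}$ or $K'_{4,k}$.*

The upper bounds in (1.3) are special cases of (6.2) and (6.3).

## 7. A LOWER BOUND

Since $B_k$ contains $A_k$, the following completes the proof of (1.3).

**(7.1)** *For each $k\ge100$ there is a 4-connected non-planar graph with more than $(k-2)^{\lfloor k/100\rfloor^2}$ vertices that contains no subdivision of $A_k$, $O_k$, $M_k$, $K_{4,k}$ or $K'_{4,k}$.*

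*Proof.* Put $h=\lfloor k/100\rfloor$, and let $T$ be the complete $(k-2)$-ary tree of depth $h^2$. Call a vertex *special* if its depth is a multiple of $h$. For $i=1,2,3$, form a tree $T_i$ on copies $v^i$ of the special vertices $v$, joining each to the copy of its nearest special proper ancestor. Identify each leaf of $T$ with its three copies, and let $G$ be the union of the four trees.

Deleting three vertices leaves the non-leaf part of one tree intact, and that part is adjacent to every leaf. Each non-leaf has at least four otherwise disjoint paths to leaves. So $G$ is 4-connected. It has a $K_{3,3}$ minor, and so is non-planar.

We partition $V(G)$ into *bags*. Each leaf is a bag by itself. The bag of any other special vertex $v$ consists of $v^1,v^2,v^3$ and its *$T$-part*, namely $v$ and its descendants in $T$ at distance less than $h$.

The bags form a tree of depth $h$. Two adjacent bags are joined by exactly four edges, one from each of the four trees; we call these edges a *link*. There are no other edges between bags. The *branches* at a bag are the parts of $G$ beyond its links.

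All vertices of $T$ have degree less than $k$ in $G$. In each of $A_k$, $K_{4,k}$ and $K'_{4,k}$, any two vertices of degree $k$ are joined by more than four internally disjoint paths. In a subdivision in $G$, these vertices must therefore lie in one bag, among $v^1,v^2,v^3$. This excludes $K_{4,k}$ and $K'_{4,k}$.

Suppose that $G$ contains a subdivision of $A_k$, say with hubs $v^1$ and $v^2$. In $G-\{v^1,v^2,v^3\}$, each link at the bag of $v$ is reduced to a bridge. Hence the rim, with $v^3$ deleted, meets at most two branches. It meets the $T$-part in a path with at most $2h-1$ vertices. Each branch contains at most four branch vertices of the rim, because their paths to the hubs leave through the link. Thus $2k\le(2h-1)+8+1$, which is false.

Finally, suppose that $\Lambda\subseteq G$ is a subdivision of $O_k$ or $M_k$. Call the edges of the ladder that are not rungs *rail edges*. Call a link *central* if there are at least five branch vertices of $\Lambda$ on each side of it.

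> (1) *At most two central links meet any bag.*

At most four edges of the ladder cross a central link, so each side contains both ends of some rung. These two rungs are joined by four edge-disjoint paths of rail edges. Hence all four edges of the link belong to subdivided rail edges. Three central links at the bag of $v$ would give three such edges at $v^1$. This is impossible, since the rail edges form disjoint cycles. This proves (1).

> (2) *At most nine links at any bag contain edges of $\Lambda$, and each bag contains at most ten branch vertices.*

This is clear for a leaf. Otherwise, since $\Lambda$ is 2-connected, it uses at least two edges of every link that it uses, and so uses one incident with $v^1$, $v^2$ or $v^3$. These three vertices have degree at most three in $\Lambda$, which gives the first assertion. Within the $T$-part, $\Lambda$ induces a forest from which at most nine edges of $\Lambda$ leave. So the $T$-part contains at most seven branch vertices. This proves (2).

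Every link between two central links is central. By (1), the central links therefore form a path in the tree of bags. If there are none, take instead a single bag all of whose branches contain at most four branch vertices; it is found by directing each link towards its larger side.

In either case we have a path of at most $2h+1$ bags, and each branch hanging off it contains at most four branch vertices. By (2),
$$2k\le(2h+1)(10+9\cdot4)\le138h<2k,$$
a contradiction. □

## References

1. G. Chen, X. Yu and W. Zang, The circumference of a graph with no $K_{3,t}$-minor, II, *J. Combin. Theory Ser. B* **102** (2012), 1211–1240.

2. G. Ding, S. Dziobiak and H. Wu, Large $W_k$- or $K_{3,t}$-minors in 3-connected graphs, *J. Graph Theory* **82** (2016), 207–217.

3. G. Ding, B. Oporowski, R. Thomas and D. Vertigan, Large non-planar graphs and an application to crossing-critical graphs, *J. Combin. Theory Ser. B* **101** (2011), 111–121; arXiv:0912.4778.

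4. P. Erdős and G. Szekeres, A combinatorial problem in geometry, *Compositio Math.* **2** (1935), 463–470.

5. J. Geelen and B. Joeris, A generalization of the Grid Theorem, arXiv:1609.09098.

6. K. Kawarabayashi and J. Maharry, Minors in large almost-5-connected non-planar graphs, *J. Graph Theory* **71** (2012), 128–141.

7. A. Markin, On the extremal maximum agreement subtree problem, *Discrete Appl. Math.* **285** (2020), 612–620.

8. S. Norin and R. Thomas, Non-planar extensions of subdivisions of planar graphs, *J. Combin. Theory Ser. B* **121** (2016), 326–366; corrected version, arXiv:1402.1999.

9. B. Oporowski, J. Oxley and R. Thomas, Typical subgraphs of 3- and 4-connected graphs, *J. Combin. Theory Ser. B* **57** (1993), 239–257.

10. H. Perfect, Applications of Menger's graph theorem, *J. Math. Anal. Appl.* **22** (1968), 96–111.
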